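\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}

\begin{document}

\title{The exact work-like work content and the cost of precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\epsilon$-deterministic work content is the energy that a non-equilibrium system can deliver with arbitrarily high precision, except with probability $\epsilon$, when it is driven by level transformations and thermalizations. In this model it has been known only up to an additive error, and only for $\epsilon\leq 1-1/\sqrt{2}$. Here we determine it exactly, for every failure probability and every nonzero tolerance on the work. The familiar estimate by the $\epsilon$-free energy turns out to hold up to $\epsilon=1/2$ and to fail by an unbounded amount beyond. We also show that demanding a precise amount of work can be arbitrarily more restrictive than demanding at least that amount. Finally, we find the least number of thermalizations that a given precision requires, with the sharp constant in the limit of high precision and reliability.
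\end{abstract}

\maketitle

An energy source is work-like when its output can be predicted in each single run. {\AA}berg \cite{Aberg} made this idea quantitative through the $\epsilon$-deterministic work content $\mathcal{A}^{\epsilon}(q,h)$ of a system with energy levels $h$ and state distribution $q$. Let $g=G(h)$ be the Gibbs distribution at the bath temperature $T$, and let $\gamma_\epsilon$ be the smallest weight $g(\Lambda)$ among sets of levels with $q(\Lambda)>1-\epsilon$. The main result of \cite{Aberg} is that
\begin{equation}
\label{old}
0\leq \mathcal{A}^{\epsilon}(q,h)+kT\ln\gamma_\epsilon\leq -kT\ln(1-\epsilon)
\end{equation}
for $\epsilon\leq 1-1/\sqrt{2}$. Here $-kT\ln\gamma_\epsilon$ is the excess of the $\epsilon$-free energy over the equilibrium free energy. Two questions were left open there: the exact value of $\mathcal{A}^{\epsilon}$ for all $0<\epsilon<1$, and whether it coincides with the \emph{guaranteed} work, for which the yield only has to exceed a threshold.

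Later work obtained exact single-shot results by granting more control, namely general thermal operations \cite{HO,YHR,Watanabe}, general Gibbs-preserving maps with a catalyst \cite{Egloff}, or thermalization of selected levels \cite{Perry}. In the original model the threshold problem has been solved for systems that start in equilibrium \cite{Cavina}. For non-equilibrium states, to our knowledge, Eq.~(\ref{old}) has remained the best result, and recent applications inherit its restriction on $\epsilon$ \cite{Hsieh}. Here we answer both questions. We also determine how many contacts with the bath are needed to make the work precise.

The model is that of \cite{Aberg}, with $N\geq2$ levels. A \emph{level transformation} (LT) changes $h$ to $h'$, leaves the state $n$ unchanged, and yields the work $h_n-h'_n$. A \emph{thermalization} replaces the state by an independent sample from the current Gibbs distribution. A process is a finite sequence of such operations, and a finely divided sequence approximates an isothermal reversible (ITR) process. A number $w$ is an $(\epsilon,\delta)$-deterministic yield if the total yield lies in $[w-\delta,w+\delta]$ with probability larger than $1-\epsilon$. The supremum of such $w$ over cyclic processes is $\mathcal{A}^{\epsilon}_{\delta}$, and $\mathcal{A}^{\epsilon}=\lim_{\delta\to0^+}\mathcal{A}^{\epsilon}_{\delta}$.

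For $\epsilon\leq 1/2$ we find
\begin{equation}
\label{oneset}
\mathcal{A}^{\epsilon}(q,h)=kT\max_{q(\Lambda)>1-\epsilon}\ln\frac{q(\Lambda)}{(1-\epsilon)\,g(\Lambda)}.
\end{equation}
This value is approached as follows. (a) Lift the levels outside $\Lambda$ far up, as in \cite{Aberg}. (b) Move by an ITR to a configuration where one level has probability $t$, slightly above $(1-\epsilon)/q(\Lambda)$. (c) Lift all the other levels far up. (d) Return to $h$ by an ITR. The yield is close to $-kT\ln[t\,g(\Lambda)]$ with probability close to $t\,q(\Lambda)$. Steps (b)--(d) are the protocol of \cite{Cavina}. They spend the part of the allowed risk that step (a) left unused.

For $\epsilon>1/2$ this is no longer optimal. One can let the first LT give different yields on two sets $A$ and $B$, and tune step (c) so that its two outcomes offset the difference. There are then two routes to the same total work. For every $0<\epsilon<1$,
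\begin{equation}
\label{twoset}
\mathcal{A}^{\epsilon}=-2kT\ln\min_{A,B}\Big[\sqrt{(1-t)g(A)}+\sqrt{t\,g(B)}\Big].
\end{equation}
The minimum is over disjoint sets with $q(A)\leq1-\epsilon<q(B)$, where $A$ may be empty, and $t$ is fixed by $(1-t)q(A)+t\,q(B)=1-\epsilon$. It follows that Eq.~(\ref{old}) holds for all $\epsilon\leq1/2$, while for each larger $\epsilon$ its upper bound can be violated by any amount. Proposition~\ref{Main} in the Appendix gives the exact value also for every $\delta>0$, and Sec.~\ref{Erasure} treats information erasure.

The proof rests on the observation that everything after the first thermalization contributes an independent yield obeying the Jarzynski equality \cite{Jarzynski}. The probability of success is linear in the distribution of this yield, so two values suffice. Any such two-valued distribution can in turn be produced by one sudden LT between two ITRs.

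The same argument gives the guaranteed work $\mathcal{G}^{\epsilon}$. We compare it with $\mathcal{H}^{\epsilon}$, the optimum under thermal operations, which is given by the hypothesis testing relative entropy \cite{WangRenner,YHR}. We find
\begin{equation}
\label{chain}
\mathcal{A}^{\epsilon}\leq\mathcal{G}^{\epsilon}\leq\mathcal{H}^{\epsilon}\leq\mathcal{G}^{\epsilon}+kT\ln2 .
\end{equation}
The constant $\ln 2$ is optimal, whereas $\mathcal{G}^{\epsilon}-\mathcal{A}^{\epsilon}$ is unbounded. For example, take two levels with $g_1=10^{-3}$, $q_2=\epsilon/g_2$ and $\epsilon=0.1$. The three quantities are then about $0.11\,kT$, $5.52\,kT$ and $6.22\,kT$.

These gaps do not come from assuming complete thermalization. For two levels our formulas give the optimum over all Markovian detailed-balance dynamics with prescribed driving, which is the usual description of the single-electron box \cite{Maillet}. With three or more levels, thermalization of selected levels \cite{Perry} closes both gaps without any ancilla (Sec.~\ref{OtherModels}).

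The optimal processes contain ever more thermalizations as $\delta\to0$. How many are necessary? Let $L$ be the least number for which $w$ is an $(\epsilon,\delta)$-deterministic yield. Let $\gamma$ be the Gibbs weight of the support of $q$, and let $0<w\leq-kT\ln\gamma$. If first $\delta\to0$ and then $\epsilon\to0$, we find
\begin{equation}
\label{steps}
\begin{split}
L&\sim 2\ell^2\Big(\frac{kT}{\delta}\Big)^2\ln\frac{1}{\epsilon},\\
\ell&=2\arcsin\sqrt{\gamma e^{w/kT}}-2\arcsin\sqrt{\gamma}.
\end{split}
\end{equation}
The quantity $\ell\leq\pi$ is a thermodynamic length, so $L$ does not grow with the size of the system. To obtain $kT\ln2$ from one known bit, as in the Szilard engine, the prefactor is $2\ell^2=\pi^2/2$. That such lengths govern slow processes is well known \cite{Nulton,Crooks,Miller}. The new part of Eq.~(\ref{steps}) is the lower bound. It covers all processes, including those with large jumps that raise the variance but occur too rarely to count as failures. Proposition~\ref{Steps} gives upper and lower bounds of order $\delta^{-2}$ also for fixed small $\epsilon$ and general $q$.

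Some questions remain. We have not found the constant in Eq.~(\ref{steps}) at fixed $\epsilon$, nor its counterpart for continuous-time relaxation. Work extraction from coherence, and processes conditioned on the energy already stored, would require an explicit model of the work reservoir.

\onecolumngrid
\appendix

\section{Some remarks}

\emph{What is taken from earlier work.}--
The model, the definitions of $\mathcal{A}^{\epsilon}_{\delta}$ and of the erasure cost, and the idea of splitting a process after its first LT are from \cite{Aberg}. The sudden LT between two ITRs is from \cite{Cavina}, which corresponds to our results for $q=g$. Restricting a moment problem to extreme points is a standard device. Equal steps along a geodesic are the classical way to minimize mean dissipation \cite{Nulton}; see \cite{Ansbacher} for a recent treatment with a finite number of steps. The redistribution of weights in Sec.~\ref{OtherModels} is the technique of \cite{Perry}.

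\emph{Related results.}--
Bounds of the form (\ref{old}) were derived for thermal operations in \cite{Salek}. The choice of the first LT is treated as a bet in \cite{Arcos}, which optimizes exponential utilities and many-copy error exponents. Concentration bounds for a particular finite-time reset protocol are given in \cite{Browne}, and finite-time corrections to \cite{Cavina} in \cite{Miller}. Memoryless dynamics is known to be weaker than thermal operations, both for two-level state transitions \cite{Memoryless} and for charging an explicit battery \cite{Korzekwa}.

\emph{Scope.}--
As in \cite{Aberg}, there are no ancillas, $\delta$ is strictly positive, and the loss in a failed run is not restricted. Unless stated otherwise, $0<\epsilon<1$.

\emph{Structure of this Appendix.}--
Sections \ref{Model} and \ref{ITR} set up the model and the ITRs. Section~\ref{Optimal} states the exact solution, which is proved in Sec.~\ref{ProofMain} and applied to erasure in Sec.~\ref{Erasure}. Section~\ref{Comparisons} contains the comparisons, and Sec.~\ref{OtherModels} treats other thermalization models. The number of thermalizations is the subject of Secs.~\ref{Number} and \ref{ProofSteps}.

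\section{\label{Model}The model}

From here on $kT=1$ and $s:=1-\epsilon$. For $h\in\mathbb{R}^N$ put $F(h):=-\ln\sum_ne^{-h_n}$ and $G_n(h):=e^{F(h)-h_n}$.

After merging consecutive LTs, a process with $L$ thermalizations is a sequence of configurations $h^0=h^i,h^1,\ldots,h^{L+1}=h^f$, with a thermalization at each of $h^1,\ldots,h^L$. Put $p^l:=G(h^l)$ and $g:=p^0$. The states $\mathcal{N}_0,\ldots,\mathcal{N}_L$ are independent. The first has distribution $q$, and $\mathcal{N}_l$ has distribution $p^l$ for $l\geq1$. The work yield is
\begin{equation}
\sum_{l=0}^{L}\big(h^l_{\mathcal{N}_l}-h^{l+1}_{\mathcal{N}_l}\big)=F(h^i)-F(h^f)+Y,\qquad
Y:=\sum_{l=0}^{L}Y_l,\qquad Y_l:=\ln\frac{p^{l+1}_{\mathcal{N}_l}}{p^{l}_{\mathcal{N}_l}} .
\end{equation}
We call $Y$ the \emph{reduced yield}. For cyclic processes it is the yield itself. Any distributions with full support can serve as $p^1,\ldots,p^L$.

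Write $x_n:=\ln(p^1_n/g_n)$ and $Z:=\sum_{l\geq1}Y_l$. Since $\langle e^{Y_l}\rangle=1$ for $l\geq1$, we have
\begin{equation}
\label{split}
Y=x_{\mathcal{N}_0}+Z,\qquad \sum_ng_ne^{x_n}=1,\qquad\langle e^Z\rangle=1,
\end{equation}
where $Z$ takes finitely many values and is independent of $\mathcal{N}_0$.

\section{\label{ITR}Isothermal reversible processes}

We use a version of the ITR whose error does not depend on $N$. A \emph{step} is a thermalization followed by an LT.

\begin{Lemma}
\label{LemITR}
Any two distributions $p,p'$ with full support can be joined by $K$ steps whose total reduced yield $Y_{\rm ITR}$ satisfies, for all $\xi>0$,
\begin{equation}
P(|Y_{\rm ITR}|>\xi)\leq\frac{\pi^2}{4K(1-e^{-\xi/2})^2}.
\end{equation}
\end{Lemma}

\begin{proof}
The unit vectors $(\sqrt{p_n})_n$ and $(\sqrt{p'_n})_n$ form an angle $\theta\leq\pi/2$. The arc between them consists of vectors with positive entries. Divide it into $K$ equal parts, and square the entries of the division points to obtain the intermediate distributions. Each step has $\langle e^{Y_l}\rangle=1$ and $\langle e^{Y_l/2}\rangle=\sum_n(p^l_np^{l+1}_n)^{1/2}=\cos(\theta/K)$. By independence,
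\begin{equation*}
\big\langle(e^{Y_{\rm ITR}/2}-1)^2\big\rangle=2-2\cos^K(\theta/K)\leq\theta^2/K .
\end{equation*}
Since $|Y_{\rm ITR}|>\xi$ implies $|e^{Y_{\rm ITR}/2}-1|>1-e^{-\xi/2}$, Markov's inequality gives the claim.
\end{proof}

\section{\label{Optimal}Optimal $(\epsilon,\delta)$-deterministic work extraction}

We treat deterministic and guaranteed work together, by asking for the yield to fall in a window of given width.

\begin{Definition}
For $0<b<\infty$ let $I_{a,b}:=[a,a+b]$, and let $I_{a,\infty}:=[a,\infty)$. Let $a_b$ be the supremum of all $a$ for which some process from $h^i$ to $h^f$ has $P(Y\in I_{a,b})>s$. For $h^i=h^f=h$ put
\begin{equation}
\mathcal{A}^{\epsilon}_{\delta}(q,h):=a_{2\delta}+\delta,\qquad\mathcal{G}^{\epsilon}(q,h):=a_\infty .
\end{equation}
\end{Definition}

The first quantity is the one in the main text. The second is $-\mathcal{M}^{\rm extr}_{\epsilon}(q,h,h)$ in the notation of \cite{Aberg}.

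For disjoint $A,B\subseteq\{1,\ldots,N\}$, $0\leq t\leq1$ and $r>0$, define
\begin{equation}
\label{cost}
\begin{split}
c(A,B,t,r)&:=(1-t+tr)\big[g(A)+g(B)/r\big]\\
&\phantom{:}=\Big[\sqrt{(1-t)g(A)}+\sqrt{t\,g(B)}\Big]^2+\Big[\sqrt{tr\,g(A)}-\sqrt{(1-t)g(B)/r}\Big]^2 .
\end{split}
\end{equation}
The infimum of the last square over $r>0$ is zero. With both minima taken over disjoint pairs, put
\begin{align}
\label{kappa}
\kappa&:=\min_{q(A)\leq s<q(B)}\Big[\sqrt{(1-t)g(A)}+\sqrt{t\,g(B)}\Big]^2,& t&=\frac{s-q(A)}{q(B)-q(A)},\\
\label{lambda}
\lambda_b&:=\min_{q(A)\leq s<q(A\cup B)}\ \inf_{1\leq r\leq e^b}c(A,B,t,r),& t&=\frac{s-q(A)}{q(B)}.
\end{align}
The inner infimum in Eq.~(\ref{lambda}) is explicit: $r$ is the point of $[1,e^b]$ closest to $[(1-t)g(B)/(t\,g(A))]^{1/2}$, understood as a limit when it is infinite.

\begin{Proposition}
\label{Main}
Let $N\geq2$. For every $q$, $h^i$, $h^f$, every $0<\epsilon<1$ and every $0<b\leq\infty$,
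\begin{equation}
a_b=-\ln\min(\kappa,\lambda_b).
\end{equation}
\end{Proposition}

The proof is given in Sec.~\ref{ProofMain}. Note that $a_b$ does not depend on $h^f$. The pairs with $A=\emptyset$ in Eq.~(\ref{kappa}) give
\begin{equation}
\label{kappa1}
\kappa\leq\kappa_1:=\min_{q(\Lambda)>s}\frac{s\,g(\Lambda)}{q(\Lambda)},\qquad s\gamma_\epsilon\leq\kappa_1<\gamma_\epsilon .
\end{equation}

\begin{Corollary}
\label{CorDet}
For all $0<\epsilon<1$ we have $\mathcal{A}^{\epsilon}=-\ln\kappa$, and $\mathcal{A}^{\epsilon}_{\delta}=\mathcal{A}^{\epsilon}+\delta$ whenever $0<2\delta\leq\ln(\gamma_\epsilon/\kappa)$. If $\epsilon\leq1/2$, then $\kappa=\kappa_1$, so that Eqs.~(\ref{old}) and (\ref{oneset}) hold.
\end{Corollary}

\begin{proof}
For $1\leq r\leq e^b$ we have $c\geq e^{-b}g(A\cup B)$. Hence $\lambda_b\geq e^{-b}\gamma_\epsilon$, which gives the first statement.

Now let $s\geq1/2$, and take a pair in Eq.~(\ref{kappa}). The sets are disjoint, so $s\geq[q(A)+q(B)]/2$, and therefore $t\geq1/2$. Both $B$ and $A\cup B$ are admissible in the definition of $\kappa_1$. The square in Eq.~(\ref{kappa}) is thus at least
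\begin{equation*}
(1-t)g(A)+t\,g(B)=(1-t)g(A\cup B)+(2t-1)g(B)\geq\frac{\kappa_1}{s}\big[(1-t)q(A\cup B)+(2t-1)q(B)\big]=\kappa_1 .
\end{equation*}
Equation (\ref{old}) then follows from Eq.~(\ref{kappa1}).
\end{proof}

The search over subsets cannot be avoided in general, because evaluating Eq.~(\ref{oneset}) is NP-hard. Fix a rational $\epsilon\leq1/2$, and let positive integers $m_1,\ldots,m_J$ have sum $2M$. Use levels $0,\ldots,J$ with $q_j=\epsilon m_j/(M+1)$ and $g_j=\rho q_j$ for $j\geq1$. Let $g_0=q_0/2$, so that normalization fixes $q_0>0$ and $\rho>1$. An optimal $\Lambda$ contains level $0$, since otherwise $q(\Lambda)/g(\Lambda)<1$. Such a set is admissible exactly when the omitted $m_j$ sum to at most $M$, and $q(\Lambda)/g(\Lambda)$ increases strictly with that sum. The maximum therefore decides the partition problem \cite{Karp}.

\section{\label{ProofMain}Proof of Proposition \ref{Main}}

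Fix $b$. A \emph{plan} is a quadruple $(A,B,t,r)$, with $A,B$ disjoint, $0\leq t\leq1$ and $1\leq r<\infty$, that satisfies at least one of
\begin{equation}
\text{(I)}\quad(1-t)q(A)+t\,q(B)>s,\qquad\qquad\text{(II)}\quad q(A)+t\,q(B)>s\ \text{ and }\ r\leq e^b .
\end{equation}
Its \emph{cost} is $c(A,B,t,r)>0$. We show that $e^{-a_b}$ is the infimum of the cost over all plans, and then evaluate this infimum.

\subsection{From processes to plans}

\begin{Lemma}
\label{Converse}
If a process has $P(Y\in I_{a,b})>s$, then there is a plan with cost at most $e^{-a}$.
\end{Lemma}

\begin{proof}
Use Eq.~(\ref{split}), and put $f(z):=q(\{n:x_n+z\in I_{a,b}\})$, so that $\langle f(Z)\rangle>s$. Consider the probability vectors $\omega$ on the finite set of values of $Z$ that satisfy $\sum_z\omega_ze^z=1$. They form a polytope that contains the distribution of $Z$. The linear function $\sum_z\omega_zf(z)$ attains its maximum at a vertex. There are two equality constraints, so a vertex has at most two nonzero entries. Hence there are $z_1\leq z_2$ and $0\leq t\leq1$ with
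\begin{equation}
\label{twopoint}
(1-t)e^{z_1}+te^{z_2}=1,\qquad(1-t)f(z_1)+tf(z_2)>s .
\end{equation}
Put $r:=e^{z_2-z_1}$, so that $e^{-z_1}=1-t+tr$, and define
\begin{equation*}
A:=\{n:x_n+z_1\in I_{a,b}\},\qquad B:=\{n\notin A:x_n+z_2\in I_{a,b}\}.
\end{equation*}
Then $f(z_1)=q(A)$ and $f(z_2)\leq q(A)+q(B)$. If $r\leq e^b$, Eq.~(\ref{twopoint}) gives (II). If $r>e^b$, no $n$ has both $x_n+z_1$ and $x_n+z_2$ in the window. In that case $f(z_2)=q(B)$, which gives (I). Finally,
\begin{equation*}
1=\sum_ng_ne^{x_n}\geq e^{a-z_1}g(A)+e^{a-z_2}g(B)=e^a\,c(A,B,t,r).\qedhere
\end{equation*}
\end{proof}

\subsection{From plans to processes}

\begin{Lemma}
\label{Direct}
Every plan satisfies $a_b\geq-\ln c(A,B,t,r)$.
\end{Lemma}

\begin{proof}
The cost is continuous and the conditions on the probabilities are strict. We may therefore assume $0<t<1$ and, in case (II), $r<e^b$.

Let $\eta>0$. Put $v_n:=1$ on $A$, $v_n:=1/r$ on $B$, and $v_n:=\eta$ elsewhere, and let $C:=\sum_ng_nv_n$. Since $N\geq2$, there is a distribution $u$ with full support and $u_1=t$. Define $u'_1:=tr/(1-t+tr)$ and $u'_n:=u_n/(1-t+tr)$ for $n\neq1$. The process consists of
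\begin{itemize}
\item[(a)] an LT from $g$ to $p^1_n:=g_nv_n/C$;
\item[(b)] an ITR from $p^1$ to $u$;
\item[(c)] a single step from $u$ to $u'$;
\item[(d)] an ITR from $u'$ to $G(h^f)$.
\end{itemize}
The reduced yields of the four parts are independent. Put $a^*:=-\ln[(1-t+tr)C]$. Parts (a) and (c) together yield exactly $a^*$ if $\mathcal{N}_0\in A$ and the state in (c) is not $1$. The same is true if $\mathcal{N}_0\in B$ and the state in (c) is $1$. These events have total probability $(1-t)q(A)+t\,q(B)$. If $\mathcal{N}_0\in A$ and the state in (c) is $1$, which has probability $t\,q(A)$, they yield $a^*+\ln r$.

Choose $\xi>0$ with $2\xi\leq b$, and in case (II) also $2\xi\leq b-\ln r$. By Lemma~\ref{LemITR}, parts (b) and (d) together contribute at most $\xi$ in modulus, with probability as close to $1$ as we wish. In either case we thus obtain $P(Y\in I_{a^*-\xi,b})>s$. Let $\xi\to0$ and $\eta\to0$, so that $a^*\to-\ln c$.
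\end{proof}

\subsection{The cheapest plan}

\begin{proof}[Proof of Proposition \ref{Main}]
By Lemmas \ref{Converse} and \ref{Direct}, it remains to show that the infimum of the cost is $\min(\kappa,\lambda_b)$.

A plan with $q(A)>s$ has $c\geq g(A)\geq\gamma_\epsilon>\kappa$. Suppose instead that $q(A)\leq s$, and note that $c$ is nondecreasing in $t$ because $r\geq1$. Under (I), we have $q(B)>s$ and $t$ exceeds the value in Eq.~(\ref{kappa}), so $c\geq\kappa$ by Eq.~(\ref{cost}). Under (II), we have $q(A\cup B)>s$ and $t$ exceeds the value in Eq.~(\ref{lambda}), so $c\geq\lambda_b$.

Conversely, take a pair in Eq.~(\ref{lambda}) and an allowed $r$. Any slight increase of $t$ gives a plan of type (II), so the infimum is at most $\lambda_b$. Next take a pair in Eq.~(\ref{kappa}) and any $r>0$. A slight increase of $t$ makes (I) true. If $r<1$, replace $(A,B,t,r)$ by $(B,A,1-t,1/r)$, which changes neither (I) nor the cost. By Eq.~(\ref{cost}), the infimum is at most $\kappa$.
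\end{proof}

\section{\label{Erasure}Optimal $(\epsilon,\delta)$-deterministic work cost of erasure}

An erasure process must end in a given state $j$ with probability at least $1-\tau$. Following \cite{Aberg}, $\mathcal{C}^{\rm erase}_{\epsilon,\delta}$ is the limit as $\tau\to0$ of the infimum of the $(\epsilon,\delta)$-deterministic work costs of such processes.

\begin{Proposition}
Let $\delta>0$, and suppose that $1-\epsilon$ is not one of the finitely many numbers $q(\Lambda)$. Then
\begin{equation}
\mathcal{C}^{\rm erase}_{\epsilon,\delta}=h^f_j-F(h^i)-\mathcal{A}^{\epsilon}_{\delta}(q,h^i).
\end{equation}
\end{Proposition}

\begin{proof}
An erasure process with $L\geq1$ has $p^L_j\geq1-\tau$. Except with probability at most $\tau$, its last LT has the reduced yield $\ln G_j(h^f)-\ln p^L_j=\ln G_j(h^f)+O(\tau)$. Apply Proposition~\ref{Main} to the part of the process that ends in $h^L$. It shows that every $(\epsilon,\delta)$-deterministic value of $Y$ is at most $\mathcal{A}^{\epsilon+\tau}_{\delta}+\ln G_j(h^f)+O(\tau)$.

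Conversely, choose $h^L$ with $p^L_j=1-\tau$, and precede the last step by a nearly optimal process from $h^i$ to $h^L$ for failure probability $\epsilon-\tau$. This approaches $\mathcal{A}^{\epsilon-\tau}_{\delta}+\ln G_j(h^f)+O(\tau)$.

By the hypothesis on $\epsilon$, the admissible pairs in Eqs.~(\ref{kappa}) and (\ref{lambda}) do not change near $\epsilon$. Hence $\mathcal{A}^{\epsilon}_{\delta}$ is continuous there, and the two bounds have the same limit. A process with $L=0$ is allowed for all $\tau$ only if $q_j=1$. It then has $Y=\ln G_j(h^f)-\ln g_j$, which is no better, since $\mathcal{A}^{\epsilon}_{\delta}\geq\delta-\ln g_j$. Finally, the work cost is $F(h^f)-F(h^i)-Y$, and $F(h^f)-\ln G_j(h^f)=h^f_j$.
\end{proof}

\section{\label{Comparisons}Comparisons}

\subsection{The $\epsilon$-free energy}

\begin{Proposition}
For each $\epsilon>1/2$, the difference $\mathcal{A}^{\epsilon}+\ln\gamma_\epsilon$ is unbounded, already for $N=2$.
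\end{Proposition}

\begin{proof}
Let $0<\gamma<s<1/2$, $g=(\gamma,1-\gamma)$ and $q_1=(s-\gamma)/(1-2\gamma)$. Then $q_1<s<q_2$, so $\gamma_\epsilon=1-\gamma$. The pair $A=\{1\}$, $B=\{2\}$ has $t=\gamma$ in Eq.~(\ref{kappa}), so $\kappa\leq4\gamma(1-\gamma)$. Hence $\mathcal{A}^{\epsilon}+\ln\gamma_\epsilon\geq-\ln(4\gamma)$, and $\gamma$ can be arbitrarily small.
\end{proof}

\subsection{Guaranteed work and hypothesis testing}

Define
\begin{equation}
\mathcal{H}^{\epsilon}:=-\ln\alpha,\qquad\alpha:=\min\Big\{\sum_nf_ng_n:\ 0\leq f_n\leq1,\ \sum_nf_nq_n\geq s\Big\}.
\end{equation}
By the Neyman--Pearson lemma there are a set $A$, a level $j\notin A$ and $0\leq t<1$ such that
\begin{equation}
\label{NP}
q_j>0,\qquad q(A)+tq_j=s,\qquad g(A)+tg_j=\alpha .
\end{equation}

\begin{Proposition}
\label{PropChain}
For all $0<\epsilon<1$ we have $\mathcal{G}^{\epsilon}=-\ln\lambda_\infty$, and Eq.~(\ref{chain}) holds. For each $\epsilon\leq1/2$ there is a family of two-level systems along which $\mathcal{G}^{\epsilon}-\mathcal{A}^{\epsilon}\to\infty$ and $\mathcal{H}^{\epsilon}-\mathcal{G}^{\epsilon}\to\ln2$.
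\end{Proposition}

\begin{proof}
For $b=\infty$ every plan satisfies (II). By the proof of Proposition~\ref{Main}, its cost is at least $\gamma_\epsilon$ or at least $\lambda_\infty$. The pairs with $A=\emptyset$ give $\lambda_\infty\leq\kappa_1<\gamma_\epsilon$. Hence $\mathcal{G}^{\epsilon}=-\ln\lambda_\infty$. The inequality $\mathcal{A}^{\epsilon}\leq\mathcal{G}^{\epsilon}$ follows from the definitions.

The bound $\mathcal{G}^{\epsilon}\leq\mathcal{H}^{\epsilon}$ is the usual converse. If $P(Y\geq a)>s$, put $f_n:=P(Y\geq a\,|\,\mathcal{N}_0=n)$. Then $\sum_nf_nq_n>s$, and
\begin{equation}
\label{test}
\sum_nf_ng_n\leq e^{-a}\sum_ng_n\langle e^Y|\,\mathcal{N}_0=n\rangle=e^{-a}.
\end{equation}

Next insert $A$, $B=\{j\}$ and $t$ from Eq.~(\ref{NP}) into Eq.~(\ref{lambda}). If $t\,g(A)\leq(1-t)g_j$, the last square in Eq.~(\ref{cost}) has infimum zero over $r\geq1$. Then $\lambda_\infty\leq2[(1-t)g(A)+tg_j]\leq2\alpha$. Otherwise take $r=1$, which gives
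\begin{equation*}
\lambda_\infty\leq g(A)+g_j=\alpha+(1-t)g_j\leq\alpha+t\,g(A)\leq2\alpha .
\end{equation*}

For the last statement take $g=(\gamma,1-\gamma)$ and $q_2=\epsilon/(1-\gamma)$ with $\gamma$ small. Then $q_1<s$, $q_1+\gamma q_2=s$ and $q_2<g_2$. Equation (\ref{oneset}) is maximized by $\Lambda=\{1,2\}$. In Eq.~(\ref{lambda}) the pair $A=\{1\}$, $B=\{2\}$ gives $4\gamma(1-\gamma)$, and every other admissible pair gives at least $s(1-\gamma)$. Therefore
\begin{equation}
\mathcal{A}^{\epsilon}=-\ln(1-\epsilon),\qquad\mathcal{G}^{\epsilon}=-\ln[4\gamma(1-\gamma)],\qquad\mathcal{H}^{\epsilon}=-\ln[\gamma(2-\gamma)] .
\end{equation}
Now let $\gamma\to0$.
\end{proof}

In \cite{Aberg} it was asked whether deterministic and guaranteed work agree in this model, as would be the case if surplus energy could be discarded for free. Proposition~\ref{PropChain} shows that they do not. In the example, the system has the same deterministic work content as an equilibrium state, while its guaranteed work is arbitrarily large. The large gap arises because $q_1$ lies just below $1-\epsilon$, and it is sensitive to the value of $\epsilon$.

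\section{\label{OtherModels}Other models of thermalization}

A \emph{partial thermalization} is a thermalization that is carried out with some probability, independently of everything else. A \emph{unital transformation} changes $h$ to $h'$ while the state jumps from $n$ to $m$ according to a doubly stochastic matrix, with yield $h_n-h'_m$. This includes isolated quantum driving between two complete measurements in the energy eigenbases. A \emph{selective thermalization} on a set $S$ does nothing to states outside $S$, and resamples states in $S$ from the Gibbs distribution conditioned on $S$.

\begin{Proposition}
(i) The value of $a_b$ is unchanged if partial thermalizations and unital transformations are allowed.

(ii) For $N=2$ it is also unchanged if one allows any continuous-time Markov jump dynamics with prescribed levels $h(t)$ and prescribed integrable rates that obey detailed balance.

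(iii) For $N\geq3$, allowing selective thermalizations gives $a_b=\mathcal{H}^{\epsilon}$ for all $0<b\leq\infty$.
\end{Proposition}

\begin{proof}
(i) By Birkhoff's theorem, a doubly stochastic matrix is a random permutation. Condition on all these permutations, and on which thermalizations take place. After relabeling the levels, what remains is a process as in Sec.~\ref{Model}. It ends in a permutation of $h^f$, which has the same free energy. The probability of success is an average over such processes, so if it exceeds $s$, then so does that of one of them.

(ii) Let $\Gamma(t)$ be the sum of the two rates. By detailed balance, the rate of jumps into state $n$ is $\Gamma(t)G_n(h(t))$. The dynamics thus consists of thermalizations at the points of a Poisson process with intensity $\Gamma(t)$. There are almost surely finitely many, and between two of them the driving acts as one LT. Condition on these points and argue as in (i).

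(iii) Selective thermalizations preserve the Gibbs distribution. Hence the equality in Eq.~(\ref{test}), which is the Jarzynski equality, still holds, and $a_b\leq\mathcal{H}^{\epsilon}$.

For the reverse inequality we follow the method of \cite{Perry}. Shift the levels so that the Boltzmann weights $e^{-h_n}$ equal $g_n$. By Lemma~\ref{LemITR} applied within a set $S$, we can redistribute the weights in $S$ at fixed sum. The yield of this operation tends to zero in probability, and we end it with a selective thermalization on $S$. Take $A,j,t$ from Eq.~(\ref{NP}), increase $t$ slightly so that $q(A)+tq_j>s$, and let $\eta$ be small.

We first free one level $d$. If some level lies outside $A\cup\{j\}$, call it $d$ and lift it to weight $\eta$. Otherwise $|A|\geq2$. In that case redistribute within $A$ so that some $d\in A$ has weight $\eta$, and remove $d$ from $A$. This changes the weight and the probability of $A$ by $O(\eta)$. Next redistribute within $\{j,d\}$ so that $j$ carries the fraction $t$ of their weight. Then lift all levels outside $A\cup\{j\}$ to total weight $\eta$.

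With probability at least $q(A)+tq_j-O(\eta)$, the yield so far is arbitrarily close to zero. The total weight is now $g(A)+tg_j+O(\eta)$, where $A$ denotes the original set. A final ITR therefore makes $Y$ arbitrarily close to $-\ln[g(A)+tg_j+O(\eta)]$, with probability larger than $s$. Let $\eta\to0$, and let $t$ decrease to its value in Eq.~(\ref{NP}).
\end{proof}

\section{\label{Number}The number of thermalizations}

\begin{Definition}
Let $L^{\epsilon}_{\delta}(w)$ be the least number of thermalizations in a cyclic process with $P(|Y-w|\leq\delta)>1-\epsilon$, and let it be $\infty$ if there is no such process. For $0<\gamma\leq1$ and $w\geq0$ put
\begin{equation}
\ell(\gamma,w):=2\arcsin\sqrt{\min(1,\gamma e^w)}-2\arcsin\sqrt{\gamma}.
\end{equation}
\end{Definition}

We write $\Phi$ for the standard normal distribution function.

\begin{Proposition}
\label{Steps}
If $q(\Lambda)>1-\epsilon$ and $0<w\leq-\ln g(\Lambda)$, then
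\begin{equation}
\label{stepsupper}
\limsup_{\delta\to0}\delta\sqrt{L^{\epsilon}_{\delta}(w)}\leq\ell\big(g(\Lambda),w\big)\,\Phi^{-1}\Big(\frac12+\frac{1-\epsilon}{2q(\Lambda)}\Big).
\end{equation}
If $\epsilon<1/6$ and $w>\varphi:=-\ln(1-4\epsilon)$, then
\begin{equation}
\label{stepslower}
\liminf_{\delta\to0}\delta\sqrt{L^{\epsilon}_{\delta}(w)}\geq\big[\ell(\gamma_\epsilon,w-\varphi)-\pi\sqrt{\varphi}\,\big]\,\Phi^{-1}\Big(1-\frac{\epsilon}{2-8\epsilon}\Big).
\end{equation}
\end{Proposition}

The proof is given in Sec.~\ref{ProofSteps}. The precise form of Eq.~(\ref{steps}) follows.

\begin{Corollary}
Let $\gamma$ be the Gibbs weight of the support of $q$, and let $0<w\leq-\ln\gamma$. Then
\begin{equation}
\lim_{\epsilon\to0}\liminf_{\delta\to0}\frac{\delta^2L^{\epsilon}_{\delta}(w)}{\ln(1/\epsilon)}
=\lim_{\epsilon\to0}\limsup_{\delta\to0}\frac{\delta^2L^{\epsilon}_{\delta}(w)}{\ln(1/\epsilon)}=2\ell(\gamma,w)^2 .
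\end{equation}
\end{Corollary}

\begin{proof}
In Eq.~(\ref{stepsupper}) let $\Lambda$ be the support of $q$. For small $\epsilon$ we have $\gamma_\epsilon=\gamma$, and $\varphi\to0$ as $\epsilon\to0$. The squares of both quantiles are asymptotic to $2\ln(1/\epsilon)$.
\end{proof}

\section{\label{ProofSteps}Proof of Proposition \ref{Steps}}

Throughout, $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ with the other parameters fixed. They are uniform in the step index $l$.

\subsection{Proof of the upper bound in Eq.~(\ref{stepsupper})}

\begin{proof}
Put $\gamma:=g(\Lambda)<1$ and $\ell:=\ell(\gamma,w)$. Let $p^1$ be proportional to $g$ on $\Lambda$ and on its complement, with $p^1(\Lambda)=\gamma\exp(w-\delta^{3/2})$. The first LT then yields $w-\delta^{3/2}$ whenever $\mathcal{N}_0\in\Lambda$. Fix $M>0$, and return to $g$ by the ITR of Lemma~\ref{LemITR} with $L=\lceil M/\delta^2\rceil$ steps.

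Along this ITR the proportions within $\Lambda$ and within its complement stay fixed. Moreover $p^l(\Lambda)=\sin^2\phi_l$, where $\phi_l$ decreases in steps of $\theta/L$ and $2\theta\to\ell$. The variables $U_l:=2(e^{Y_l/2}-1)$ satisfy
\begin{equation*}
\langle U_l\rangle=-2[1-\cos(\theta/L)],\qquad\langle U_l^2\rangle=8[1-\cos(\theta/L)].
\end{equation*}
Hence $\sum_l\langle U_l\rangle=O(\delta^2)$ and $\sum_l\langle U_l^2\rangle=(1+o(1))\ell^2\delta^2/M$. Since $\sin^2\phi_l\geq\gamma$ and $\cos^2\phi_l\geq1-\exp(-\delta^{3/2})$, we also have $|U_l|=O(\delta^{-3/4}/L)=o(\delta)$. Finally $Y_l=U_l+O(U_l^2)$, so $\sum_l|Y_l-U_l|$ has mean $O(\delta^2)$.

By Lindeberg's central limit theorem, $Z/\delta$ converges in distribution to a centered Gaussian with variance $\ell^2/M$. The probability of success is thus at least $q(\Lambda)[2\Phi(\sqrt M/\ell)-1]-o(1)$. This exceeds $1-\epsilon$ for small $\delta$ whenever $\sqrt M$ exceeds the right-hand side of Eq.~(\ref{stepsupper}).
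\end{proof}

\subsection{Proof of the lower bound in Eq.~(\ref{stepslower})}

The idea is to follow the equilibrium probability of a suitable set $\Lambda$, which must decrease in order for work to be extracted. Large jumps either risk failure or waste work, so they can account for only part of this decrease. The rest must come from small increments, and these leave a Gaussian component in the yield.

We use the Berry--Esseen theorem \cite{Petrov} and the following two classical results.

\begin{Theorem}[L\'evy; Proposition 2.3 in \cite{LT}]
\label{Levy}
If $X_1,\ldots,X_L$ are independent and symmetric, then $P(\max_l|X_l|>x)\leq2P(|\sum_lX_l|>x)$ for all $x>0$.
\end{Theorem}

\begin{Theorem}[Section 28 in \cite{Billingsley}]
\label{Kolm}
For each $k$, let $(X_{k,l})_l$ be finitely many independent centered random variables, and suppose that $\max_l\langle X_{k,l}^2\rangle\to0$. Suppose that the measures $\mu_k(E):=\sum_l\langle X_{k,l}^2\,1_{X_{k,l}\in E}\rangle$ converge weakly to a finite measure $\mu$. Then $\sum_lX_{k,l}$ converges in distribution to the law with characteristic function $\exp\int(e^{iux}-1-iux)x^{-2}\mu(dx)$. In particular, the limit is the sum of a centered Gaussian with variance $\mu(\{0\})$ and an independent variable.
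\end{Theorem}

We also use the following consequence of conditioning. If a sum of independent variables lies in a closed interval with probability at least $p$, then each partial sum lies in some translate of that interval with probability at least $p$.

\begin{proof}
Put $\ell_*:=\ell(\gamma_\epsilon,w-\varphi)-\pi\sqrt\varphi$ and $\epsilon':=\epsilon/(1-4\epsilon)<1/2$. We may assume $\ell_*>0$. Consider a sequence $\delta\to0$ and cyclic processes with $P(|Y-w|\leq\delta)>1-\epsilon$ and $\delta^2L\to M<\infty$. We must show that $\sqrt M\geq\ell_*\Phi^{-1}(1-\epsilon'/2)$. All sums over $l$ below start at $l=1$.

\emph{The first LT.}--
Conditioning on $Z$ in Eq.~(\ref{split}) gives a number $z$ such that $\Lambda:=\{n:|x_n+z-w|\leq\delta\}$ has $q(\Lambda)>1-\epsilon$. Thus
\begin{equation}
\label{first}
g(\Lambda)\geq\gamma_\epsilon,\qquad\Big|\ln\frac{p^1(\Lambda)}{g(\Lambda)}-w+z\Big|\leq\delta,\qquad P(|Z-z|\leq2\delta)>1-2\epsilon .
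\end{equation}
The last inequality holds because $\mathcal{N}_0\in\Lambda$ and $|Y-w|\leq\delta$ together imply $|Z-z|\leq2\delta$. Conditioning on $\mathcal{N}_0$ instead shows that $Z$ lies in some interval of length $2\delta$ with probability larger than $1-\epsilon$.

\emph{Removing the large jumps.}--
Let $(Y'_l)_l$ be an independent copy of $(Y_l)_l$, with sum $Z'$. Then $P(|Z-Z'|>2\delta)<2\epsilon$, and Theorem~\ref{Levy} gives $P(\max_l|Y_l-Y'_l|>2\delta)<4\epsilon$. We can therefore fix values $c_l$ of the $Y'_l$ such that the sets $S_l:=\{n:|\ln(p^{l+1}_n/p^l_n)-c_l|\leq2\delta\}$ satisfy
\begin{equation}
\label{good}
\prod_lp^l(S_l)>1-4\epsilon=e^{-\varphi}.
\end{equation}
From now on we condition on the event that $\mathcal{N}_l\in S_l$ for all $l\geq1$. Let $u^l$ and $v^l$ be $p^l$ and $p^{l+1}$ conditioned on $S_l$. The states remain independent, with distributions $u^l$, and
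\begin{equation*}
Z=\sum_l\ln\frac{p^{l+1}(S_l)}{p^l(S_l)}+\sum_l\tilde Y_l,\qquad\tilde Y_l:=\ln\frac{v^l_{\mathcal{N}_l}}{u^l_{\mathcal{N}_l}} .
\end{equation*}
Put $\xi_l:=\tilde Y_l-\langle\tilde Y_l\rangle$ and $\sigma_l^2:=\langle\xi_l^2\rangle$, and note that $|\xi_l|\leq4\delta$.

The sum $\sum_l\xi_l$ lies in some interval of length $2\delta$ with probability larger than $1-\epsilon'>1/2$. By the Berry--Esseen theorem, this probability is at most an absolute constant times $\delta/(\sum_l\sigma_l^2)^{1/2}$. Hence
\begin{equation}
\label{var}
\sum_l\sigma_l^2=O(\delta^2).
\end{equation}
Since $\langle e^{\tilde Y_l}\rangle=1$, we have $\langle\tilde Y_l\rangle=-\ln\langle e^{\xi_l}\rangle\in[-\sigma_l^2,0]$ for $4\delta\leq1$. So $\sum_l\tilde Y_l$ has second moment $O(\delta^2)$. By Eqs.~(\ref{first}) and (\ref{good}), the event $|Z-z|\leq2\delta$ still has probability larger than $1-6\epsilon>0$. Chebyshev's inequality then gives $z=\sum_l\ln[p^{l+1}(S_l)/p^l(S_l)]+O(\delta)$. Together with Eqs.~(\ref{first}) and (\ref{good}), this yields
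\begin{equation}
\label{budget}
0\leq-\sum_l\ln p^{l+1}(S_l)\leq\ln\frac{p^1(\Lambda)}{g(\Lambda)}-(w-\varphi)+O(\delta).
\end{equation}
In particular $p^1(\Lambda)>g(\Lambda)$ for small $\delta$.

\emph{The distance to be covered.}--
Follow the numbers
\begin{equation*}
p^l(\Lambda)\ \longrightarrow\ u^l(\Lambda)\ \longrightarrow\ v^l(\Lambda)\ \longrightarrow\ p^{l+1}(\Lambda),\qquad l=1,\ldots,L.
\end{equation*}
They start at $p^1(\Lambda)$ and end at $g(\Lambda)$. The intervals spanned by the downward moves therefore cover $J:=[g(\Lambda),p^1(\Lambda)]\subseteq[\gamma_\epsilon,1]$. We call the three arrows moves of the first, second and third kind.

Let $m(dy):=dy/\sqrt{y(1-y)}$ on $[0,1]$. Among sets of Lebesgue measure $x$, the largest $m$-measure belongs to two equal intervals at the endpoints. Thus every such set $E$ has
\begin{equation}
\label{mbound}
m(E)\leq4\arcsin\sqrt{x/2}\leq\pi\sqrt x .
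\end{equation}

A move of the third kind satisfies $p^{l+1}(\Lambda)\geq p^{l+1}(S_l)v^l(\Lambda)$. By Eq.~(\ref{budget}), the part of $J$ that such moves do not cover has measure at least $w-\varphi-O(\delta)$ with respect to $dy/y$. The density of $m$ with respect to $dy/y$ is increasing. Hence this part has $m$-measure at least that of the interval $[\gamma_\epsilon,\gamma_\epsilon e^{w-\varphi-O(\delta)}]$, which is $\ell(\gamma_\epsilon,w-\varphi)-o(1)$.

A move of the first kind goes down by at most $1-p^l(S_l)$. By Eq.~(\ref{good}) these moves have total length at most $\varphi$, so they cover $m$-measure at most $\pi\sqrt\varphi$. We conclude that the moves of the second kind cover $m$-measure at least $\ell_*-o(1)$.

\emph{Only small increments contribute.}--
Call $l$ \emph{regular} if $\sigma_l^2\leq\delta^{5/2}$. By Eq.~(\ref{var}) there are $O(\delta^{-1/2})$ other indices. Each of them has $|v^l(\Lambda)-u^l(\Lambda)|=O(\delta)$, so together they cover length $o(1)$.

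Fix $\nu>0$, and put $y_l:=u^l(\Lambda)$ and $\sigma_{l,\nu}^2:=\langle\xi_l^2\,1_{|\xi_l|\leq\nu\delta}\rangle$. We have
\begin{equation*}
v^l(\Lambda)-y_l=\frac{\langle(1_{\mathcal{N}_l\in\Lambda}-y_l)\,e^{\xi_l}\rangle}{\langle e^{\xi_l}\rangle},\qquad
\langle e^{\xi_l}\rangle\geq1,\qquad
\big|e^{\xi_l}-1-\xi_l1_{|\xi_l|\leq\nu\delta}\big|\leq\Big(1+\frac{1}{\nu\delta}\Big)\xi_l^2 .
\end{equation*}
The Cauchy--Schwarz inequality gives
\begin{equation}
|v^l(\Lambda)-y_l|\leq\sqrt{y_l(1-y_l)}\,\sigma_{l,\nu}+\Big(1+\frac{1}{\nu\delta}\Big)\sigma_l^2 .
\end{equation}
The last terms sum to $O(\delta)$ by Eq.~(\ref{var}). By Eq.~(\ref{mbound}), sets of length $o(1)$ have $m$-measure $o(1)$. So the intervals $[y_l-\sqrt{y_l(1-y_l)}\,\sigma_{l,\nu},\,y_l]$ with regular $l$ cover $m$-measure at least $\ell_*-o(1)$.

Fix $0<\zeta<1/2$. Each of these intervals has length at most $\nu\delta$. If it meets $[\zeta,1-\zeta]$, its $m$-measure is therefore $(1+o(1))\sigma_{l,\nu}$. The complement of $[\zeta,1-\zeta]$ has $m$-measure at most $\pi\sqrt{2\zeta}$. Letting $\delta\to0$ and then $\zeta\to0$, we find
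\begin{equation}
\label{length}
\liminf_{\delta\to0}\sum_{l\ \rm regular}\sigma_{l,\nu}\geq\ell_*\qquad\text{for every }\nu>0 .
\end{equation}

\emph{The Gaussian component.}--
Apply Theorem~\ref{Kolm} to the variables $\xi_l/\delta$ with regular $l$. Their variances are at most $\delta^{1/2}$. The associated measures $\mu_\delta$ are supported on $[-4,4]$ and have bounded mass by Eq.~(\ref{var}), so a subsequence converges weakly to some $\mu$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\Big(\sum_{l\ \rm regular}\sigma_{l,\nu}\Big)^2\leq\delta^2L\,\mu_\delta([-\nu,\nu]).
\end{equation*}
Since $[-\nu,\nu]$ is closed, Eq.~(\ref{length}) gives $\ell_*^2\leq M\mu([-\nu,\nu])$. Letting $\nu\to0$, we obtain $\ell_*^2\leq M\mu(\{0\})$.

On the other hand, the sum of the regular $\xi_l/\delta$ lies in some closed interval of length $2$ with probability at least $1-\epsilon'$. These intervals stay bounded by Chebyshev's inequality, so we may assume that they converge. The limit law then gives probability at least $1-\epsilon'$ to a closed interval of length $2$. The same must hold for its Gaussian summand, which means that $2\Phi\big(\mu(\{0\})^{-1/2}\big)-1\geq1-\epsilon'$. Therefore
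\begin{equation*}
\sqrt M\geq\ell_*\,\mu(\{0\})^{-1/2}\geq\ell_*\,\Phi^{-1}(1-\epsilon'/2).\qedhere
\end{equation*}
\end{proof}

\end{document}
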